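\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\wtO}{\widetilde O}
\newcommand{\Rad}{\mathcal R}

\title{Worst-Case Dynamic $k$-Median by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
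Fan recently proved that a constant-factor approximation to metric
$k$-median can be maintained against an adaptive adversary with
$\wtO(k)$ worst-case update time and $O((1+\log\Delta)^3)$ worst-case
recourse, where $\Delta$ is the aspect ratio. We give a short,
self-contained proof of this theorem, which also lowers the recourse to
$O(1+\log\Delta)$. The algorithm keeps a single solution on a small
weighted summary and answers each update with a fixed number of
local-search moves. Its time and recourse bounds hold on every execution.
\end{abstract}

\part{Overview and Main Results}

\section{Introduction}

The metric $k$-median problem asks for at most $k$ client locations,
called centers, that minimize the total distance from the clients to
their nearest centers. In its fully dynamic version, clients arrive and
leave one at a time. An algorithm should keep the cost close to the
optimum, spend little time on an update, and change few centers. The
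number of centers it changes is its \emph{recourse}.

Bhattacharya, Costa, and Farokhnejad~\cite{BCF25} met all three goals with
amortized bounds. Fan~\cite{Fan26} made the bounds hold for every single
update. That proof, the only one we know of, builds replacement solutions
in the background, repairs a multiscale certificate for each affected
center, and migrates between solutions under deadlines. We show that
local search on the current solution is enough.

\subsection{Model and Main Results}

We use the model of~\cite{Fan26}. All nonzero distances of a fixed metric
space $(X,d)$ lie in $[1,\Delta]$, and $\Delta$ is known. A distance query
between two locations seen so far takes constant time. So do real
arithmetic, comparisons, and a uniform draw from $[0,1)$. The input is a
finite multiset $P$ of unit-weight clients, which occupy the locations
$\supp(P)$. Let
\[
 \cost_P(S)=\sum_{x\in P}d(x,S),\qquad
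 \OPT_k(P)=\min_{S\subseteq\supp(P),\ |S|\le k}\cost_P(S).
\]
There are $n_0$ initial clients and at most $T$ updates, each inserting or
deleting one client. Put $N=\max\{n_0+T,2k\}$ and fix $\delta\in(0,1)$.
The notation $\wtO$ hides polylogarithmic factors in $N$, $\Delta$, and
$1/\delta$.

\begin{theorem}[Fully dynamic metric $k$-median]\label{thm:main}
A randomized algorithm maintains a set $S_t\subseteq\supp(P_t)$ of at most
$k$ centers, where $P_t$ is the input after update $t$, with the following
guarantees.
\begin{enumerate}[label=(\roman*),itemsep=0.2ex]
\item On every execution, $S_t$ is such a set, initialization takes
$\wtO(k(n_0+k))$ time, each update takes $\wtO(k)$ time, and
$|S_t\mathbin{\triangle}S_{t-1}|=O(1+\log\Delta)$.
\item Against any adaptive adversary, with probability at least
$1-\delta$, we have $\cost_{P_t}(S_t)\le A\cdot\OPT_k(P_t)$ for all $t$
simultaneously. Here $A$ is an absolute constant.
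\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Fan26} with a smaller recourse bound; see
Table~\ref{tab:comparison}. The adversary may see all past outputs and all
past random choices. The proof uses no earlier result as a black box.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
Reference & Ratio & Update time & Recourse & Type of bounds\\
\midrule
\cite{BCGLP24} & $O(1/\varepsilon)$ & $\wtO(k^{1+\varepsilon})$
  & $\wtO(k^{\varepsilon})$ & Amortized\\
\cite{BCF25} & $O(1)$ & $\wtO(k)$ & $O(\log^2\Delta)$ & Amortized\\
\cite{Fan26} & $O(1)$ & $\wtO(k)$ & $O((1+\log\Delta)^3)$ & Worst case\\
Theorem~\ref{thm:main} & $O(1)$ & $\wtO(k)$ & $O(1+\log\Delta)$ & Worst case\\
\bottomrule
\end{tabular}
\caption{Fully dynamic $k$-median in general metrics.}
\label{tab:comparison}
\end{table}

\subsection{Main Technical Ingredients}

\paragraph{One unit for damage and progress.}
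We attach to each instance a number $\lambda$, the price of a center. One
change to the input pushes the cost only $O(\lambda)$ above a fixed
multiple of the optimum. While the cost exceeds this multiple, a sampled
swap recovers about $\lambda/(1+\log\Delta)$. The algorithm never computes
$\lambda$. This comparison takes the place of the stability windows, the
LP interpolation, the background solver, and the migration
in~\cite{Fan26}.

\paragraph{Repairs without certificates.}
Swaps make progress at this rate only if most isolated centers sit well
inside their own clusters. We test this directly on the current input and
correct a failure by one move that cannot raise the cost. The only history
kept for a center is one bit.

\paragraph{Sampling on a fixed calendar.}
The summary is produced by sampling jobs that start at predetermined
times. Each job reads the output of an older job that has already
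finished, so no job is ever cancelled or restarted.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines five steps, and Part~II carries them
out in the same order.

\subsection{Relation to Earlier Work}

Single-swap local search for $k$-median was analyzed by Arya et
al.~\cite{AGK04}, and we use the test swaps of Gupta and
Tangwongsan~\cite{GT08}. Sampling the incoming center in proportion to its
cost is the LocalSearch++ step of Lattanzi and Sohler~\cite{LS19}; see
also~\cite{CGPR20}. Lemma~\ref{lem:gain} follows their line of argument,
with $k$ replaced by the number of clusters that can still be wrong. Our
two bounds on closing centers adapt arguments from the analysis of reverse
greedy~\cite{CKY06} and from LP rounding~\cite{CGTS02}.

Fichtenberger et al.~\cite{FLNS21} introduced the principle that
well-separated centers should be corrected locally, while the remaining
centers are few unless many centers can be removed cheaply. It underlies
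\cite{BCF25,Fan26} and this paper as well. Fan also uses a slack parameter
that changes slowly, and the fact that two centers with a common nearest
neighbor are close to each other. Lemmas~\ref{lem:edit}
and~\ref{lem:quiet} use versions of these ideas. The projection onto
client locations is from~\cite{BCGLP24}, where randomized local search is
used as a static rebuilding routine.

The summary descends from the successive sampling of Mettu and
Plaxton~\cite{MP04} and its lazy dynamic form~\cite{BCLP23}. Grilnberger
and Skarlatos~\cite{GS26} obtained worst-case bounds for it through
background work and gradual transitions, and applied it to $k$-center.
From~\cite{Fan26} we take the device of activating new weighted clusters
before retiring old ones. Our calendar, in the spirit of Overmars and van
Leeuwen~\cite{OvL81}, replaces the layer controller of these two papers.

\section{Algorithm Overview}\label{sec:overview}

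Steps 1--4 solve a weighted instance on $n$ locations in $\wtO(n+k)$ time
per weight change. Step~5 reduces $n$ to $\wtO(k)$.

\paragraph{Step 1: The price of a center.}
When the weight at a location changes, we open a center there and close
the cheapest center. We call such a pair of operations an exchange. It
leaves an excess cost of $O(\lambda)$.

\paragraph{Step 2: Recentering.}
Large improvements cannot be our only concern. One expensive client can
hide small errors at many centers, and its deletion exposes all of them at
once. We call a center tight if nearly all of its cluster is much closer
to it than any other center is. If a tight center is far from a small ball
holding most of its cluster, we move it to such a ball. A center is bad if
it needs this move or is not tight.

\paragraph{Step 3: Sampled exchanges.}
Suppose the cost $\Phi$ is far above the optimum and $D$ centers are bad.
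Then half of the cost lies in $O(D+\Phi/\lambda)$ optimal clusters. With
constant probability, one sampled exchange recovers a proportional share
of it.

\paragraph{Step 4: The weighted solver.}
Each exchange is followed by up to $100$ recenterings. Since $s$ exchanges
disturb only $4s$ centers, this keeps $D$ small. Hence
$O(1+\log\Delta)$ exchanges remove the excess of Step~1.

\paragraph{Step 5: The summary.}
We represent the clients by $\wtO(k)$ weighted client locations. Each
client is counted between one and four times, and an update changes $O(1)$
weights.

\part{The Five-Step Construction}

\section{Step 1: Weighted Model and the Price of a Center}

Steps 1--4 assume $k\ge2$. A \emph{weighted instance} $Q$ assigns weights
$w(x)\ge0$ to locations and has finite support $\supp(Q)$. An \emph{edit}
changes one weight by any amount. We write $w(Y)$ for the weight of a set
$Y$, and $\Ball(y,r)$ for a closed ball. For now, centers may lie anywhere
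in $X$. Define
\[
 \Phi_Q(S)=\sum_x w(x)\,d(x,S),\qquad
 F_m=F_m(Q)=\inf_{S\subseteq X,\ |S|\le m}\Phi_Q(S)\quad(m\ge1).
\]
We abbreviate the cost of the current center set $S$ to $\Phi$. The
\emph{cluster} $C_c$ of $c\in S$ consists of the locations whose nearest
center is $c$, with ties broken by a fixed rule. Put
\[
 W_c=w(C_c),\qquad R_c=d(c,S\setminus\{c\}).
\]
The cluster $C_c$ contains every $x$ with $d(x,c)<R_c/2$.

Fix $\alpha=1400$. To avoid degenerate cases, we add $k$ \emph{dummy}
locations to $X$. Each is at distance $\Delta$ from all other locations
and has permanent weight $1/(2\alpha k\Delta)$. They are part of every
instance until we remove them in Theorem~\ref{thm:solver}. Thus $F_m>0$
for $m<k$, and we can define the \emph{price} and the \emph{slack} of $Q$:
\[
 \lambda=\min_{1\le m<k}\frac{F_m}{k-m},\qquad \beta=\frac{F_k}{\lambda}.
\]

When we compare $S$ with another center set $O$, we let $o_x\in O$ be a
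nearest center to $x$ and $\sigma(o)\in S$ a nearest center to $o$. The
triangle inequality gives
\begin{equation}\label{eq:reroute}
 d(x,\sigma(o_x))\le d(x,O)+d(o_x,S)\le d(x,S)+2d(x,O).
\end{equation}

\begin{lemma}[Closing centers]\label{lem:close}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0.2ex]
\item If $1\le m<|S|$, closing some center of $S$ raises the cost by at
most $2F_m/(|S|-m)$.
\item If $|S|=k$ and $Z\subseteq S$, then
$\lambda|Z|\le4\bigl(\Phi+\sum_{c\in Z}W_cR_c\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take any $O$ with $1\le|O|\le m$. At least $|S|-m$ centers lie outside
$\sigma(O)$. By \eqref{eq:reroute}, closing one such center $c$ costs at
most $2\sum_{x\in C_c}w(x)d(x,O)$. These bounds sum to at most
$2\Phi_Q(O)$. Average them and take the infimum over $O$.

(b) Assume $Z\ne\varnothing$. Color the centers red or blue independently
and uniformly. Close each red $c\in Z$ whose nearest other center is blue.
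Some coloring closes $j\ge|Z|/4$ centers, and then $1\le j<k$. Sending
each closed cluster to that blue center shows
$j\lambda\le F_{k-j}\le\Phi+\sum_{c\in Z}W_cR_c$.
\end{proof}

From now on $|S|=k$. An \emph{exchange at $z$} opens a center at $z$ and
then closes the center, possibly the new one, whose closing costs least.
If $z$ is already a center, the exchange does nothing. An exchange never
raises the cost.

\begin{lemma}[Effect of one edit]\label{lem:edit}
Let an edit at $z$ turn $Q$ into $Q'$, and let primes refer to $Q'$. Then
$\beta'\ge\beta-3$. If $\Phi_Q(S)\le\alpha F_k$, then following the edit
by an exchange at $z$ leaves cost at most $\alpha(F'_k+3\lambda')$.
\end{lemma}
\begin{proof}
A center set containing $z$ has the same cost in both instances. Hence
$F'_{m+1}\le F_m$ and $F_{m+1}\le F'_m$. Together with
Lemma~\ref{lem:close}(a), applied to sets of $k$ centers, this gives
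\begin{equation}\label{eq:drop}
 F_k\le F'_{k-1}\le F'_k+2\lambda'.
\end{equation}
So $\Phi_{Q'}(S\cup\{z\})\le\alpha F_k\le\alpha(F'_k+2\lambda')$. Closing
one of $k+1$ centers adds at most $2\lambda'\le\alpha\lambda'$, again by
Lemma~\ref{lem:close}(a). This proves the second claim.

For the first, let $\lambda=F_m/(k-m)$. If $m=k-1$, then $\beta\le1$ and
the claim is trivial. Otherwise
$\lambda'\le F'_{m+1}/(k-m-1)\le F_m/(k-m-1)$, and \eqref{eq:drop} yields
\[
 \beta'+2\ge\frac{F_k}{\lambda'}\ge\frac{(k-m-1)F_k}{F_m}
 =\beta-\frac{F_k}{F_m}\ge\beta-1.\qedhere
\]
\end{proof}

\section{Step 2: Tight Centers and Recentering}

Set
\[
 L=1+\lceil\log_2\Delta\rceil,\qquad
 \Rad=\{0,1,2,4,\dots,2^{L-1}\},\qquad
 \eta=\frac1{25L},\qquad \Gamma=21000L.
\]
Then $(1+\eta)^{L+1}\le e^{0.08}<1.1$.

One exchange can alter the fringes of many clusters. We therefore judge a
center on an inner ball that does not react to such changes.

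\begin{definition}[Tight centers and cores]
A center $c$ is \emph{tight} if $W_c<(1+\eta)\,w(\Ball(c,R_c/200))$, and
\emph{loose} otherwise. A radius $r\in\Rad$ is a \emph{jump} of $c$ if
$r=0$ or $w(\Ball(c,r))>(1+\eta)\,w(\Ball(c,r/2))$. The \emph{core} of $c$
is $K_c=\Ball(c,r)$, where $r$ is the largest jump with $r\le R_c/10$.
\end{definition}

\begin{lemma}[Cores]\label{lem:core}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0.2ex]
\item Every center satisfies $(1+\eta)\,w(\Ball(c,R_c/20))\le1.1\,w(K_c)$.
\item A tight center has no jump in $[R_c/100,R_c/2)$. Its core has radius
less than $R_c/100$ and weight at least $W_c/1.1>0$.
\item At most $\Gamma\Phi/\lambda$ centers are loose.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $r$ be the largest element of $\Rad$ with $r\le R_c/10$. Since
nonzero distances are at least $1$, the ball $\Ball(c,r)$ contains
$\Ball(c,R_c/20)$. Going from the radius of the core up to $r$ takes at
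most $L$ steps in $\Rad$. None is a jump, so
$w(\Ball(c,r))\le(1+\eta)^Lw(K_c)$.

(b) For $r$ in this range,
$w(\Ball(c,r))\le W_c<(1+\eta)\,w(\Ball(c,r/2))$. The weight bound follows
from tightness and (a).

(c) If $c$ is loose, weight at least $\eta W_c/(1+\eta)\ge W_c/(26L)$ in
$C_c$ lies beyond distance $R_c/200$. Thus $W_cR_c$ is at most $5200L$
times the cost of $C_c$. Apply Lemma~\ref{lem:close}(b) to the loose
centers.
\end{proof}

\begin{definition}[Recentering]
A \emph{$\theta$-ball} of $c$ is a ball $\Ball(y,r)$ with
$y\in K_c\cap\supp(Q)$, $r\in\Rad$, and weight at least $\theta\,w(K_c)$.
A \emph{witness} for $c$ is a $0.9$-ball with $d(c,y)>6r$. A center is
\emph{misplaced} if it has a witness, and \emph{bad} if it is loose or
misplaced. To \emph{recenter} a tight misplaced center, choose a
$0.8$-ball $\Ball(y,r)$ of least radius and move the center to $y$.
\end{definition}

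A witness has radius less than $R_c/60$, and the ball chosen in a
recentering is no larger. Both therefore lie in $\Ball(c,R_c/8)$.

\begin{lemma}[Recentering is safe]\label{lem:safe}
Recentering $c$ moves it by less than $R_c/100$ and does not raise the
cost.
\end{lemma}
\begin{proof}
The new position $y$ is in the core, which gives the first claim. Let
$\Ball(y',r')$ be a witness, so $r\le r'$. Both balls lie in $C_c$ and
weigh at least $0.8W_c/1.1>2W_c/3$. Hence they meet, and
$\ell=d(c,y)>6r'-2r'\ge4r$. The move brings the center closer to each
point of $\Ball(y,r)$ by at least $\ell-2r\ge\ell/2$. It takes the center
farther from any other point by at most $\ell$. So the cost of $C_c$
changes by at most $-\frac23W_c\cdot\frac\ell2+\frac13W_c\cdot\ell=0$.
\end{proof}

\section{Step 3: The Gain of a Sampled Exchange}

When $\Phi>0$, a \emph{cost sample} is a location $z$ drawn with
probability $w(z)d(z,S)/\Phi$.

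\begin{lemma}[Sampled exchange]\label{lem:gain}
Suppose $\Phi>\alpha F_k$ and $D$ centers are bad. Put
$u=D+24\Phi/\lambda$. With probability at least $1/8$, an exchange at a
cost sample lowers the cost by at least $\Phi/(8u)$.
\end{lemma}
\begin{proof}
Fix $O$ with $|O|\le k$ and cost $\Phi^*<\Phi/\alpha$. For a set $Y$, let
$\Phi[Y]$ and $\Phi^*[Y]$ be the costs of serving $Y$ by $S$ and by $O$.
Let $A_o=\{x:o_x=o\}$. Call $o\in O$ \emph{settled} if $c=\sigma(o)$ is
not bad, $\sigma^{-1}(c)=\{o\}$, and $d(o,c)<R_c/4$.

\emph{At most $2u$ centers of $O$ are unsettled.}
Let $Z$ be the set of tight centers $c$ with $d(c,O)\ge R_c/4$. By
Lemma~\ref{lem:core}(b), each has
$\Phi^*[K_c]\ge0.24R_c\cdot W_c/1.1\ge W_cR_c/5$. Cores are disjoint, so
$\sum_{c\in Z}W_cR_c\le5\Phi$, and Lemma~\ref{lem:close}(b) gives
$|Z|\le24\Phi/\lambda$. Hence at least $k-u$ centers $c$ are not bad and
have some $o$ with $d(o,c)<R_c/4$, which forces $\sigma(o)=c$. As
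$|O|\le k$, at most $u$ of them have a second preimage. So at least $k-2u$
centers of $O$ are settled.

\emph{A settled $o$ satisfies $\Phi[A_o]\le662\,\Phi^*[A_o]$.}
Let $c=\sigma(o)$ and $\ell=d(o,c)$. We may assume $\ell>0$. The other
centers of $O$ are at distance at least $R_c/2$ from $c$, so
$K_c\subseteq A_o$. Let $I=K_c\cap\supp(Q)\cap\Ball(o,\ell/30)$, and
suppose $w(I)\ge0.9\,w(K_c)$. Pick $y\in I$ and the least $r\in\Rad$ with
$I\subseteq\Ball(y,r)$. Then $r\le2\ell/15$ and
$d(c,y)\ge29\ell/30>6r$. This ball is a witness, although $c$ is not bad.
Therefore $w(I)<0.9\,w(K_c)$, and
\[
 \Phi^*[A_o]\ge0.1\,w(K_c)\cdot\ell/30\ge W_c\ell/330.
\]
A point $x\in A_o$ with $d(x,o)\ge\ell$ has $d(x,c)\le2d(x,o)$. Any other
point of $A_o$ has $d(x,c)<2\ell<R_c/2$ and so lies in $C_c$. Thus
$\Phi[A_o]\le2\Phi^*[A_o]+2\ell W_c\le662\,\Phi^*[A_o]$.

\emph{Test swaps.}
We pair each $o\in O$ with a center $\psi(o)\in S$. If $o$ is the only
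preimage of $\sigma(o)$, set $\psi(o)=\sigma(o)$. Suppose $e$ centers of
$S$ have no preimage. Since $|O|\le k$, at most $e$ centers have several
preimages, and at most $2e$ centers of $O$ remain unpaired. Pair these
with the centers that have no preimage, using each at most twice. In both
cases, $\sigma(o')\ne\psi(o)$ for all $o'\ne o$.

Suppose $w(A_o)>0$. Call $z\in A_o$ \emph{central} if
$d(z,o)\le2\Phi^*[A_o]/w(A_o)$. Open such a $z$ and close $\psi(o)$. Serve
$A_o$ from $z$, and send every $x\in C_{\psi(o)}\setminus A_o$ to
$\sigma(o_x)$. By \eqref{eq:reroute}, the cost falls by at least
\[
 g_o=\Phi[A_o]-3\Phi^*[A_o]-2\Phi^*[C_{\psi(o)}].
\]
The exchange at $z$ gains at least as much. We use the same formula for
$g_o$ when $w(A_o)=0$, in which case $g_o\le0$. By the bound for settled
centers,
\[
 \sum_{o\text{ unsettled}}g_o\ge\Phi-662\,\Phi^*-4\,\Phi^*\ge\Phi/2.
\]
This sum has at most $2u$ terms. Hence its terms with $g_o\ge\Phi/(8u)$
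add up to at least $\Phi/4$.

\emph{Sampling.}
Fix $o$ with $g_o>0$. By Markov's inequality, the central points carry at
least half the weight of $A_o$. Also
$w(A_o)\,d(o,S)\ge\Phi[A_o]-\Phi^*[A_o]$, so each central point has
\[
 d(z,S)\ge d(o,S)-d(z,o)\ge g_o/w(A_o).
\]
A cost sample is therefore central in $A_o$ with probability at least
$g_o/(2\Phi)$. Summing over the $o$ with $g_o\ge\Phi/(8u)$ gives at least
$1/8$.
\end{proof}

\section{Step 4: The Weighted Solver}

\subsection{The Edit Handler}

Initially only the dummies have positive weight, and they are the $k$
centers. The cost is zero and no center is bad. Each center carries a
\emph{mark}, which is initially clear. A center keeps its identity when it
is recentered, and a newly opened center is unmarked. For a sequence of at
most $J$ edits, put
\[
 \tau=600\alpha\Gamma=O(L),\qquad q=\lceil8\ln(2\tau J/\delta)\rceil.
\]

\begin{algorithm}[H]
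\caption{Processing an edit at location $z$}\label{alg:edit}
For \emph{rounds} $i=0,1,\dots,\tau$:
\begin{enumerate}[leftmargin=2em,itemsep=0.3ex,topsep=0.5ex]
\item \textbf{Exchange.} If $i=0$, apply the edit and make an exchange at
$z$. If $i>0$, draw $q$ independent cost samples and make the exchange at
the one that gives the lowest cost. (If $\Phi=0$, use the trivial exchange
at an existing center.)
\item \textbf{Repair.} Run $100$ \emph{slots}. In a slot, if some unmarked
center is tight and misplaced, recenter and mark one such center.
Otherwise the slot is \emph{idle}, and we clear all marks.
\end{enumerate}
\end{algorithm}

\subsection{Bounding the Number of Bad Centers}

The idle slots divide the execution into \emph{epochs}. An epoch may span
many rounds and edits, and it recenters each center at most once. We treat
an edit and its exchange as one operation, so weights change only at the
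locations of exchanges.

\begin{lemma}[Few centers are disturbed]\label{lem:quiet}
Consider an initial segment of an epoch that contains $s$ exchanges. Among
the centers that exist at some time in the segment, one can call at most
$4s$ \emph{disturbed} so that the following holds. Every undisturbed
center exists throughout the segment. If it is tight at the start, then
within the segment:
\begin{enumerate}[label=(\alph*),itemsep=0.2ex]
\item until it is recentered, it is misplaced if and only if it was
misplaced at the start;
\item after it is recentered, it is never misplaced.
\end{enumerate}
\end{lemma}
\begin{proof}
At the start of the epoch, fix a nearest other center for each center $c$,
and fix the set $H_c=\{x:d(x,c)<R_c/2\}$. These sets are disjoint. The
following centers are disturbed.
\begin{itemize}[itemsep=0.2ex]
\item The at most $2s$ centers opened or closed in the segment. We call
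all other centers \emph{survivors}.
\item The at most $s$ centers $c$ for which an exchange takes place at a
point of $H_c$.
\item For each of the at most $s$ closed centers $v$, one survivor that
was initially closest to $v$ among those whose fixed neighbor is $v$, if
there are any.
\end{itemize}
Let $c$ be undisturbed. Let $a$, $R$, $W$, and $K$ be its initial
position and the initial values of $R_c$, $W_c$, and $K_c$. The weights in
$H=H_c$ do not change, and $w(H)\le W$.

\emph{The distance $R_c$ stays between $R/3$ and $3R$.}
Some other survivor starts within $2R$ of $c$. It is the fixed neighbor
$v$ of $c$ if $v$ survives, and otherwise the survivor disturbed on
account of $v$. By Lemma~\ref{lem:safe}, recentering either of two centers
changes their distance by less than one percent, and this happens at most
twice per pair. Thus $R_c\le1.01^2\cdot2R<3R$ throughout, and $c$ stays
within $0.03R$ of $a$. Every other center starts, or is opened, outside
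$H$. Hence $R_c\ge0.99^2\cdot0.47R>R/3$ throughout.

Now assume that $c$ is tight at the start.

(a) While $c$ is at $a$, its jumps below $R/2$ are unchanged, and $R_c/10$
stays in the jump-free range $[R/100,R/2)$ of Lemma~\ref{lem:core}(b). So
the core remains $K$. Any witness lies in $\Ball(a,3R/8)\subseteq H$.
Therefore the witnesses are unchanged as well.

(b) Suppose $c$ is recentered using $\Ball(y,r)$. Then $d(a,y)<R/100$,
and this ball lies in $H$ and weighs more than $2W/3$. At any later time,
$\Ball(y,R_c/20)\supseteq\Ball(y,R/60)\supseteq\Ball(a,R/200)$. By
Lemma~\ref{lem:core}(a) and the initial tightness, the current core weighs
at least $W/1.1$.

A witness $\Ball(y',r')$ at that time would lie in
$\Ball(y,3R/8)\subseteq H$ and weigh at least $0.9W/1.1>0.8W$. As
$w(H)\le W$, it would meet $\Ball(y,r)$ and contain a support point
$x\in K$. Since $r'<\Delta/6$, we have $2r'\in\Rad$. The ball
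$\Ball(x,2r')$ contains the witness, so it was a $0.8$-ball when $c$ was
recentered. Minimality gives $r\le2r'$. Hence $d(y,y')\le r+r'\le3r'$,
which contradicts $d(y,y')>6r'$.
\end{proof}

\begin{lemma}[Few centers are bad]\label{lem:bad}
Suppose each round so far has a \emph{budget} $b\ge0$ that bounds the
number of loose centers throughout its repair part. Suppose also that the
budget falls by at most $1$ from one round to the next. Then at the end of
a round with budget $b$, at most $24b$ centers are bad.
\end{lemma}
\begin{proof}
We show by induction that an epoch starting under budget $b_0$ starts with
at most $3b_0+10$ bad centers. This holds for the first epoch, with
$b_0=0$.

Consider a moment of the epoch after $s$ exchanges, with current budget
$b$. Then $b_0\le b+s$. Let $B$ be the set of centers that were bad at the
start or are disturbed, so $|B|\le3b+7s+10$. By
Lemma~\ref{lem:quiet}(a), $B$ contains every center that has been
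misplaced in this epoch so far. Between the first and the last of the $s$
exchanges, each slot recentered a different such center. Therefore
$100(s-1)\le3b+7s+10$, and so
\begin{equation}\label{eq:backlog}
 s\le b/31+1.2,\qquad |B|\le4b+19.
\end{equation}
If the epoch ends at this moment, every bad center is loose, or is marked
and misplaced. By Lemma~\ref{lem:quiet}(b), a center of the second kind is
disturbed or was loose at the start. The number of bad centers is then at
most
\begin{equation}\label{eq:end}
 \lfloor b\rfloor+\lfloor b_0\rfloor+4s\le2b+5s\le3b+10,
\end{equation}
which completes the induction.

By \eqref{eq:backlog}, at most $b+|B|\le5b+19$ centers are bad at the end
of a round. This is at most $24b$ if $b\ge1$. If $b<1$, then
\eqref{eq:backlog} allows at most $22$ consecutive recenterings in the
round, so at least two of its $100$ slots are idle. The epoch between the
first two has $s=0$ and $b_0=b<1$. By the left side of \eqref{eq:end}, it
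ends with no bad center, and the remaining slots move nothing.
\end{proof}

\subsection{Proper Output and the Weighted Guarantee}

Centers of $S$ may be dummies or may have lost their weight. We publish
their projection onto the set $V$ of non-dummy support points.

\begin{lemma}[Projection, following \cite{BCGLP24}]\label{lem:project}
One can maintain $\Pi\subseteq V$ with $|\Pi|\le k$ and
$d(x,\Pi)\le2d(x,S)$ for all $x\in V$. Replacing one center, or adding or
removing one point of $V$, takes $\wtO(|V|+k)$ time and changes at most
three elements of $\Pi$.
\end{lemma}
\begin{proof}
Number the centers $c_1,\dots,c_k$, letting a replacement inherit the
number. Put $V_1=V$. Obtain $V_{i+1}$ by removing from $V_i$ its point
$p_i$ nearest to $c_i$, if $V_i\ne\varnothing$. Break ties by time of
entry into $V$. Let $\Pi=V_1\setminus V_{k+1}$. A point
$x\in V\setminus\Pi$ lies in every $V_i$, so
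$d(x,p_i)\le d(x,c_i)+d(c_i,p_i)\le2d(x,c_i)$ for all $i$.

Call two sets \emph{adjacent} if each has at most one element outside the
other. Removing the minimum from each of two adjacent sets, in a common
linear order, leaves adjacent sets. After a change to $V$, the old and new
$V_1$ are adjacent. After a change to $c_i$, the sets $V_1,\dots,V_i$ are
unchanged and the old and new $V_{i+1}$ are adjacent. In both cases
adjacency passes to all later sets. Store each $V_i$ in a balanced tree
ordered by distance to $c_i$. We rebuild at most one tree and perform
$O(1)$ operations on each of the others.
\end{proof}

\begin{theorem}[Weighted solver]\label{thm:solver}
Let $k\ge2$. Let an initially empty instance $Q$, without dummies, undergo
at most $J$ adaptively chosen edits. Assume that its weights are integers
and its support has at most $n$ points. After $\wtO(k^2)$ initialization
time, one can maintain $\Pi\subseteq\supp(Q)$ with $|\Pi|\le k$, using
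$\wtO(n+k)$ time and $O(L)$ changes per edit on every execution. With
probability at least $1-\delta/2$, we have $\Phi_Q(\Pi)\le4\alpha F_k(Q)$
after every edit. Here $\wtO$ also hides logarithms of $n$ and $J$.
\end{theorem}
\begin{proof}
Add the dummies, run Algorithm~\ref{alg:edit}, and maintain $\Pi$ by
Lemma~\ref{lem:project}.

\emph{Approximation.}
A round $i\ge1$ \emph{fails} if it starts with $\Phi>\alpha F_k$ and no
sample achieves the gain in Lemma~\ref{lem:gain}. Conditioned on the whole
past, this has probability at most $(7/8)^q\le\delta/(2\tau J)$. So with
probability at least $1-\delta/2$ no round fails, which we now assume.

Let $\lambda$ and $\beta$ refer to the instance just after an edit. Give
round $i$ of this edit the budget
\[
 b_i=\alpha\Gamma(\beta+3)-i/200,\qquad\text{so that}\quad
 b_\tau=\alpha\Gamma\beta.
\]
The budget falls by $1/200$ per round within an edit. By
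Lemma~\ref{lem:edit}, it does not fall from one edit to the next. We prove
by induction over all rounds that, after the exchange of round $i$,
\begin{equation}\label{eq:invariant}
 \Phi\le\lambda b_i/\Gamma.
\end{equation}
Recentering preserves \eqref{eq:invariant}. By Lemma~\ref{lem:core}(c),
the budgets of the rounds already treated therefore satisfy the hypotheses
of Lemma~\ref{lem:bad}.

For $i=\tau$, \eqref{eq:invariant} says that $\Phi\le\alpha F_k$, which is
also true initially. Lemma~\ref{lem:edit} then gives \eqref{eq:invariant}
for round $0$ of the next edit. Now assume it for a round $i<\tau$, and
let $\Phi$ be the cost at the end of that round. If $\Phi\le\alpha F_k$,
then $\Phi\le\lambda b_{i+1}/\Gamma$ already. Otherwise
Lemma~\ref{lem:gain} applies with $u\le24b_i+24b_i/\Gamma\le25b_i$. The
next exchange leaves cost at most
\[
 \Phi\Bigl(1-\frac1{200b_i}\Bigr)
 \le\frac{\lambda b_i}{\Gamma}\Bigl(1-\frac1{200b_i}\Bigr)
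 =\frac{\lambda b_{i+1}}{\Gamma}.
\]
(The bracket is nonnegative because the left side bounds a cost.) This
completes the induction, so $\Phi\le\alpha F_k$ after every edit.

The dummies raise $F_k$ by at most $1/(2\alpha)$. Without them we
therefore have $\Phi_Q(S)\le\alpha F_k(Q)+1/2$. Since the weights are
integers, $\Phi_Q(S)$ is zero or at least $1$. Hence
$\Phi_Q(S)\le2\alpha F_k(Q)$, and the projection loses another factor of
two.

\emph{Time and recourse.}
An edit replaces or moves a center at most $101(\tau+1)=O(L)$ times, so
$\Pi$ changes by $O(L)$ elements. We keep two data structures.
\begin{itemize}[itemsep=0.2ex]
\item For each support point and each center, a balanced tree of the
centers ordered by distance.
\item A table of $w(\Ball(y,r))$ for all support points $y$ and all
$r\in\Rad$.
\end{itemize}
They are initialized in $\wtO(k^2)$ time. An edit creates or discards at
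most one tree and one table row, and adjusts each other table entry in
constant time. A center change makes $O(1)$ changes to each tree and
creates at most one. Both take $\wtO(n+k)$ time.

The trees give the two nearest centers of every point. One scan therefore
finds all clusters and all $W_c$ and $R_c$, or draws a cost sample, or
finds all closing costs for a candidate exchange. Tightness and cores are
computed inside the disjoint clusters. Witnesses and least $0.8$-balls are
read from the table rows of core points. So each sample and each slot
takes $\wtO(n+k)$ time, and an edit has $O(qL)$ of them.
\end{proof}

\section{Step 5: The Weighted Summary and Composition}

We treat the $n_0$ initial clients as insertions into an empty input, so
there are at most $N$ updates. In this section, time $t$ counts all of
them, and $P_t$ is the set of clients that are \emph{live} (inserted and
not yet deleted) after update $t$. Each insertion creates a new client,
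whose insertion and deletion times we record. Put
\[
 h=\lceil\log_2N\rceil,\qquad
 \kappa=\lceil5k\ln(2kN/\delta)\rceil,\qquad
 M=h\kappa,\qquad m_i=2^iM.
\]

\subsection{Sampling Jobs and Active Cells}

\paragraph{Jobs.}
There is a \emph{job} $(i,t)$ for each level $i\ge0$ and each multiple $t$
of $m_i$. Jobs with $t\le0$ do nothing and have no output. A job with
$t>0$ runs during updates $t+1,\dots,t+m_i$. Its \emph{parent} is the job
$(i+1,t')$, where $t'$ is whichever of $t-2m_i$ and $t-3m_i$ is a multiple
of $m_{i+1}$. The parent has finished by time $t$. The job does the
following.
\begin{enumerate}[itemsep=0.2ex]
\item Collect the set $U$ of clients of $P_t$ that were left over by the
parent or inserted after time $t'$.
\item If $U\ne\varnothing$, draw $\kappa$ independent uniform samples from
$U$.
\item Declare the $10m_i$ clients of $U$ farthest from the samples to be
\emph{left over}, or all of $U$ if it is smaller. Group the other clients
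into at most $\kappa$ \emph{cells} by nearest sample. At level $0$, also
make each leftover client a singleton cell.
\end{enumerate}
We have $|U|\le10m_{i+1}+3m_i=23m_i$. The job thus needs $\wtO(m_i\kappa)$
time, which we spread evenly over its $m_i$ updates. Only levels $i<h$
ever run a job, and each runs one at a time, so the work per update is
$\wtO(k)$. At most $\sum_iN/m_i\le N$ jobs run in total.

A cell is stored as a linked list of its live members, together with its
size. A client is linked in only if it is still live. Until time $t+4m_i$,
deleted clients are unlinked from the cells of job $(i,t)$ through a
dictionary kept by that job. A deletion concerns at most five jobs per
level.

\paragraph{Covers.}
For a positive multiple $t_0$ of $M$, the \emph{cover} of $t_0$ consists of
the cells of job $(0,t_0)$ and of all its ancestors. It has at most
$h\kappa+10M=11M$ cells, so it can be listed in $\wtO(k)$ time once that
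job has finished. By induction from parent to child, each client of $P_t$
is either left over by job $(i,t)$ or grouped by exactly one of that job
and its ancestors, and not both. Hence the cover of $t_0$ partitions the
clients of $P_{t_0}$ that are still live.

\paragraph{The summary.}
We activate the cells of this cover, $11$ per update, during updates
$t_0+M+1,\dots,t_0+2M$. We deactivate them at the same rate during updates
$t_0+3M+1,\dots,t_0+4M$. A cell that belongs to several covers is counted
separately for each. In addition, every inserted client forms an active
singleton cell, which is deactivated $3M$ updates later. Each nonempty
active cell places weight equal to its size at its first member, called
its \emph{representative}. The sum of these weights is the summary $Q$.

The level-$i$ job used by the cover of $t_0$ has start time at least
$t_0-3(m_0+\dots+m_{i-1})=t_0-3m_i+3M$. Up to time $t_0+4M$, the number of
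updates since its start is therefore at most
\begin{equation}\label{eq:age}
 3m_i+M\le4m_i.
\end{equation}
In particular, the lists of all active cells are up to date.

\subsection{The Summary Guarantee}

\begin{theorem}[Dynamic weighted summary]\label{thm:summary}
On every execution, $Q$ has integer weights, and an update takes $\wtO(k)$
time and causes $O(1)$ edits to $Q$. After each update,
$\supp(Q)\subseteq\supp(P)$ and $|\supp(Q)|\le36M$. With probability at
least $1-\delta/2$, after every update and for every nonempty center set
$S$,
\[
 \cost_P(S)\le\Phi_Q(S)+552\OPT_k(P),\qquad
 \Phi_Q(S)\le4\cost_P(S)+552\OPT_k(P).
\]
\end{theorem}
\begin{proof}
\emph{Structure.}
After update $t$, only covers with $t-4M<t_0<t-M$ have active cells, and
there are at most three of these. So at most $33M+3M$ cells are active,
and each live client lies in at most four of them. It also lies in at
least one. To see this, let $t_0$ be the multiple of $M$ in
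$(t-3M,t-2M]$. A client inserted by time $t_0$ lies in the cover of $t_0$,
which is fully active. A client inserted later still has its singleton. An
update activates, deactivates, or shrinks $O(1)$ active cells, and each
such change causes at most two edits.

\emph{Sampling.}
Consider a level-$i$ job. Let $\mu\ge0$ be least such that all but at most
$5m_i$ clients of $U$ can be split into at most $k$ groups of diameter at
most $\mu$, and fix such groups. They depend only on $U$, which is
determined before the samples are drawn. One sample hits a given group of
size at least $5m_i/k$ with probability at least $5/(23k)>1/(5k)$. So the
group is missed with probability at most
$e^{-\kappa/(5k)}\le\delta/(2kN)$, conditioned on the past.

With probability at least $1-\delta/2$, every such group of every job is
hit. Assume this. The smaller groups hold fewer than $5m_i$ clients in
total, so at most $10m_i$ clients of $U$ are farther than $\mu$ from the
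samples. These are all left over. Hence every cell of the job has diameter
at most $2\mu$.

\emph{Transportation.}
Fix a time and an optimal center set $O$ for the current input $P$. Let
$\rho_1\ge\rho_2\ge\cdots$ be the distances from the clients of $P$ to
$O$, followed by zeros. Consider the level-$i$ job of a cover that has
active cells. By \eqref{eq:age}, at most $4m_i$ clients of its set $U$
have been deleted. Fewer than $m_i$ live clients are farther than
$\rho_{m_i}$ from $O$. Grouping the rest of $U$ by nearest center of $O$
shows that $\mu\le2\rho_{m_i}$.

Moving the members of this job's cells to their representatives thus costs
at most $|U|\cdot2\mu\le92m_i\rho_{m_i}$. Since the $m_i$ double and the
$\rho_j$ are nonincreasing,
\[
 \sum_i m_i\rho_{m_i}\le2\sum_j\rho_j=2\OPT_k(P).
\]
Singleton cells cost nothing. Over at most three covers, moving the
members of all active cells therefore costs at most $552\OPT_k(P)$. Both
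inequalities now follow from the triangle inequality, because each client
lies in at least one and at most four active cells.
\end{proof}

\subsection{Composition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maintain the summary $Q$. If $k\ge2$, pass its edits to the solver of
Theorem~\ref{thm:solver}, with $n=36M+O(1)=\wtO(k)$ and $J=O(N)$. Publish
$\Pi$ after all edits of an update have been processed. If $k=1$, the
summary has $\wtO(1)$ points, and we let $\Pi$ be its best support point,
found by exhaustive search. This has recourse at most $2$ and cost at most
$2F_1(Q)$, since moving a center to its nearest support point at most
doubles its distance to any support point. If $P$ is empty, so are $Q$ and
$\Pi$.

In all cases $\Pi\subseteq\supp(Q)\subseteq\supp(P)$ and $|\Pi|\le k$.
Each update causes $O(1)$ edits, so it takes $\wtO(k)$ time and changes
$O(L)=O(1+\log\Delta)$ published centers. Initializing the solver and
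inserting the first $n_0$ clients takes $\wtO(k(n_0+k))$ time. None of
these bounds depends on the random choices.

With probability at least $1-\delta$, the approximation guarantees of
Theorems~\ref{thm:solver} and~\ref{thm:summary} both hold at all times.
Applying the second summary inequality to an optimal solution for $P$
gives $F_k(Q)\le556\OPT_k(P)$. The first then gives
\[
 \cost_P(\Pi)\le4\alpha F_k(Q)+552\OPT_k(P)
 \le(2224\alpha+552)\OPT_k(P).\qedhere
\]
\end{proof}

\section*{Concluding Remarks}

The constants were chosen to make the inequalities easy to check, and they
are large. The factor $1+\log\Delta$ in the recourse has a single source.
We take $\eta=\Theta(1/L)$ so that $L$ radii without a jump add little
weight in Lemma~\ref{lem:core}(a). We leave open whether this factor can
be removed, as it can for $k$-center~\cite{GS26}.

Fan also extends the main theorem to $k$-means. We make no claim about
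that extension: Lemma~\ref{lem:safe} relies on the fact that a move of
length $\ell$ changes every connection cost by at most $\ell$, which fails
for squared distances.

\section*{AI Methodology Statement}

The proofs and text of this manuscript were produced by an AI system,
Claude. They have not been refereed or formally verified.

\end{document}
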